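# Finite Casimir Energies in Renormalizable Quantum Field Theories: Smooth Walls of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

## Abstract

A Dirichlet boundary can be modeled by a smooth background that is made thin and strong. Graham, Jaffe, Khemani, Quandt, Scandurra and Weigel found that the renormalized vacuum energy and the stress diverge in this limit. They concluded that the finite values given by $\zeta$-function methods have no basis in renormalizable field theory. We determine the divergences for walls of any smooth closed shape in two and three space dimensions, built from a scalar potential and a gauge field, and we show that they can be avoided. They consist of a surface tension and local curvature terms. The two backgrounds contribute to the tension with opposite signs, so it vanishes at one height of the potential. A small curvature-dependent correction to this height removes the other terms. We obtain a local prescription, the same for all shapes, for which the renormalized energy and all its shape derivatives converge to their $\zeta$-function values. Only the ordinary bulk counterterms are used, and any additional finite surface term can be produced in the same way. The wall must be tuned: for a generic wall the divergence remains.

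*Keywords:* Casimir effect, renormalization, heat kernel, boundary condition limit

*PACS:* 03.70.+k, 11.10.Gh

## 1. Introduction

The Casimir energy of a closed surface is conventionally computed by imposing a boundary condition, regulating the sum over modes, and discarding the divergent terms. For a massless scalar field and a Dirichlet sphere of radius $a$ the result is $0.002817/a$ [1]. The discarded terms are surface integrals of local geometric quantities [2], and they can be cancelled by counterterms that live on the surface [3]. Whether such counterterms are legitimate has long been disputed.

Graham *et al.* [4] proposed a definite test. One replaces the boundary by a smooth background in a renormalizable theory and fixes the counterterms by ordinary renormalization conditions. Only then is the background made sharp and strong. They found that the energy diverges for points on a line and for a circle in the plane, and that the stress on the circle diverges as well. The analysis was later extended to the sphere [5]. Its conclusion was that the stress on a closed surface is unavoidably cutoff dependent, and that a renormalizable theory cannot supply the surface counterterms.

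Subsequent work has not removed this obstruction. Milton defended the conventional values, but confirmed that a $\delta$-function shell has a divergent self-stress [6]. Bordag and Vassilevich showed that such a shell requires an independent surface tension counterterm [7]. It has been suggested that the divergences can be absorbed into the parameters of the wall, with the remark that this remains to be made precise [8]. The closest precedent for our construction is due to Romaniega, Muñoz-Castañeda and Cavero-Peláez [9], who balanced $\delta$ and $\delta'$ couplings on a sphere to cancel the pole of the $\zeta$-regularized energy. Visser has analyzed when differences of ideal Casimir energies are finite [10]. These finite results refer to walls that are singular from the outset, so they do not address the test of Ref. [4].

In this paper we construct backgrounds that pass the test, for every smooth closed shape. The new ingredient is a gauge field confined to the wall, which is also a renormalizable background. It leaves the limiting boundary condition unchanged, but contributes to the surface tension with the opposite sign to the scalar potential.

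In Section 2 we state the result precisely and derive the asymptotic form of the energy for a general wall. The derivation is nonperturbative in the background and assumes no symmetry of the surface. In Section 3 we carry out the cancellation in three dimensions and apply it to the sphere. In Section 4 we treat two dimensions, including the circle of Ref. [4]. We summarize and discuss the limitations in Section 5. The technical estimates are proved in the Appendices.

## 2. Method

We express the energy as a proper time integral of the heat trace. We then expand the heat trace in the curvature of the wall, uniformly in the ratio of diffusion length to wall thickness. This separates the energy into local terms and a remainder that converges to the Dirichlet value.

### 2.1 Formalism

In $n=2$ or $3$ space dimensions we consider a real $n$-component field of mass $m\ge0$,

$$
\mathcal L=\tfrac12|\dot\phi|^2-\tfrac12|(\partial_i+A_i)\phi|^2-\tfrac12(m^2+\sigma)|\phi|^2 . \tag{1}
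$$

The backgrounds are static, smooth and compactly supported. We take $\sigma\ge0$, and $A_i$ is a real antisymmetric matrix, that is, an $SO(n)$ gauge field. For $A_i=0$ we have $n$ copies of the model of Ref. [4].

Let $H=-(\partial_i+A_i)^2+\sigma$ and $\Omega_{ij}=[\partial_i+A_i,\partial_j+A_j]$. The heat trace at proper time $h^2$ is

$$
K(h)=\int d^nx\left[\operatorname{tr}e^{-h^2H}(x,x)-n(4\pi h^2)^{-n/2}\right]. \tag{2}
$$

For a fixed background it has the standard expansion [11]

$$
\begin{gathered}
K(h)=(4\pi h^2)^{-n/2}\left[a_1h^2+a_2h^4+O(h^6)\right],\\
a_1=-n\int\sigma,\qquad a_2=\int\left(\tfrac n2\sigma^2+\tfrac1{12}\operatorname{tr}\Omega_{ij}\Omega_{ij}\right).
\end{gathered}\tag{3}
$$

The renormalized sum of zero-point energies is

$$
E=-\frac1{2\sqrt\pi}\,\mathrm{f.p.}\!\int_0^\infty\frac{dh}{h^2}e^{-m^2h^2}K(h)+c_1\!\int\sigma+c_2\!\int\sigma^2+c_3\!\int\operatorname{tr}\Omega_{ij}\Omega_{ij}. \tag{4}
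$$

Here f.p. means that we cut off the integral at $h=h_c$, drop the negative powers and the logarithm of $h_c$, and let $h_c\to0$. The unit of length is fixed throughout. The dropped terms are multiples of $a_1$ and $a_2$, so they are ordinary bulk counterterms.

The finite constants $c_i$ encode the renormalization conditions. For $n=2$ only the tadpole diverges and, as in Ref. [4], we set $c_2=c_3=0$. Otherwise the $c_i$ are arbitrary. In particular, the no-tadpole scheme is included.

We will use the Feynman–Kac formula [12]. It writes the heat kernel as the free kernel times an average, over Brownian bridges, of $e^{-\int\sigma}$ multiplied by an orthogonal matrix. Hence the kernel is bounded in norm by the free one. Also, if two backgrounds agree within a distance $R$ of $x$, only bridges that leave this ball distinguish them, so

$$
\left|\operatorname{tr}e^{-h^2H}(x,x)-\operatorname{tr}e^{-h^2H'}(x,x)\right|\le Ch^{-n}e^{-cR^2/h^2}. \tag{5}
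$$

The constants are independent of the backgrounds. In particular $|K(h)|\le C(1+h^{-n})$ for all backgrounds supported in a fixed ball.

Let $\Sigma$ be a smooth, compact, embedded curve or surface without boundary. It need not be connected. We write $\kappa$ for the sum of its principal curvatures and $\kappa_G$ for its Gaussian curvature, with $\kappa_G=0$ for $n=2$. Let $H_D$ be minus the Laplacian with Dirichlet conditions on both sides of $\Sigma$, and let $K_D$ be the analog of eq. (2) for one field component. The ideal Casimir energy is

$$
E_D(\Sigma)=-\frac1{2\sqrt\pi}\,\mathrm{f.p.}\!\int_0^\infty\frac{dh}{h^2}e^{-m^2h^2}K_D(h). \tag{6}
$$

For $n=3$ no logarithm occurs, and this is the $\zeta$-function value. For $n=2$ it is the finite part of the $\zeta$-function energy at a fixed choice of its scale.

To build the wall we fix smooth real functions $V$ and $f$ supported in $[-1,1]$. We take $f$ odd, and $V$ even, nonnegative and not identically zero. Let $d(x)$ be the signed distance to $\Sigma$, let $\nu=\nabla d$, and let $y$ be the point of $\Sigma$ nearest to $x$. The wall of half-width $w$ is

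$$
\sigma=\frac{\lambda+\xi(y)}{w^2}\,V\!\left(\frac dw\right),\qquad A_i=\frac1w\,f\!\left(\frac dw\right)\left(\nu e_i^T-e_i\nu^T\right), \tag{7}
$$

where the $e_i$ are the Cartesian unit vectors. On a sphere, $A_i$ has the hedgehog form familiar from monopoles [13]. The height $\lambda$ lies in a compact interval of positive numbers. Its modulation $\xi$ is required to obey

$$
\|\xi\|_{C^k(\Sigma)}\le C_k\,w^{7/4}\qquad\text{for all }k. \tag{8}
$$

The limit $w\to0$ makes the wall both sharp and strong. We label quantities for this wall by a subscript $w$.

**Main result.** *Suppose $f\not\equiv0$. There are functions $\lambda(w)$ and $\tau_0(w),\tau_1(w),\tau_2(w)$, independent of $\Sigma$, with the following property. For any $\Sigma$ and any smooth function $P$ on it, take*

$$
\lambda=\lambda(w),\qquad \xi=w^2\left(\tau_0P+\tau_1\kappa^2+\tau_2\kappa_G\right).
$$

*Then $H_w$ converges to $n$ copies of $H_D$ in the strong resolvent sense, and*

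$$
\lim_{w\to0}E_w(\Sigma)=nE_D(\Sigma)+\int_\Sigma P\,dA . \tag{9}
$$

*If $\Sigma$ and $P$ depend smoothly on a parameter, all derivatives with respect to that parameter converge too. The height $\lambda(w)$ has a positive finite limit. The $\tau_i$ are $O(1)$ for $n=3$ and $O(\ln(1/w))$ for $n=2$.*

The choice $P=0$ reproduces the ideal Casimir energy and stress.

### 2.2 Uniform Expansion of the Heat Trace

Eq. (3) is useless for $h\gtrsim w$, so we need an expansion that holds for all ratios $u=h/w$. Let $\ell=\max(h,w)$. In Appendix B we prove that, for small $w$, all $0<h\le1$ and any $N$,

$$
K_w(h)=\frac{\ell}{h^n}\int_\Sigma dA\left[g_0+\xi\,\partial_\lambda g_0+\ell^2\left(g_1\kappa^2+g_2\kappa_G\right)+\rho\right]+O(h^N), \tag{10}
$$

uniformly in $w$, $\lambda$ and $\xi$. The terms have the following properties.

- The $g_i=g_i(u,\lambda)$ do not depend on $\Sigma$. They and their $\lambda$-derivatives are bounded for $0\le u<\infty$, and for $u\le1$ they are smooth even functions of $u$. For $n=2$ we set $g_2=0$.
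- The quantity $\ell h^{-n}g_0$ is the heat trace per unit area of a flat wall.
- The remainder $\rho$ is $O(\ell^{7/2})$. For $u\le1$ it is smooth in $u$, and each $u$-derivative obeys the same bound.

### 2.3 The Boundary Condition Limit

Let $q_w$ be the quadratic form of $H_w$. Because $A_i$ is antisymmetric, $|\nabla|v||\le|(\nabla+A)v|$. We apply the Poincaré inequality

$$
\int_{-1}^1|\psi|^2\le C\int_{-1}^1\left(|\psi'|^2+V|\psi|^2\right),
$$

rescaled by $w$, to $|v|$ on each segment normal to $\Sigma$. Since $|A_i|\le C/w$, we obtain

$$
\int|\nabla v|^2+\frac1{w^2}\int_{|d|\le w}|v|^2\le C\,q_w(v),\qquad \int_\Sigma|v|^2\le Cw\,q_w(v). \tag{11}
$$

The second bound follows from the first by the trace inequality on the same segments.

Now let $w\to0$, with $\lambda$ and $\xi$ varying in any allowed way. Put $v_w=(H_w+1)^{-1}g$ for $g\in L^2$. By eq. (11), $v_w$ is bounded in $H^1$ and its restriction to $\Sigma$ tends to zero. Every weak limit vanishes on $\Sigma$ and solves $(1-\Delta)v=g$ elsewhere, so it equals $(H_D+1)^{-1}g$. The convergence is strong in $L^2$, by Rellich's theorem and the bound $|v_w|\le(1-\Delta)^{-1}|g|$. Thus the resolvents, and hence the semigroups, converge strongly.

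Away from the wall the heat kernels are uniformly bounded and solve the free heat equation in both arguments. By interior regularity they converge pointwise off $\Sigma$. Eq. (5) and dominated convergence then give

$$
K_w(h)\to nK_D(h)\qquad\text{for each }h>0. \tag{12}
$$

This also fixes the behavior of the $g_i$ at large $u$. From any sequence $(u_j,\lambda_j)$ with $u_j\to\infty$, choose a subsequence along which each $g_i$ has a limit $g_i^\infty$. Setting $w=h/u_j$ and $\xi=0$ in eq. (10), we find

$$
nK_D(h)=h^{1-n}\int_\Sigma dA\left[g_0^\infty+h^2\left(g_1^\infty\kappa^2+g_2^\infty\kappa_G\right)\right]+O(h^{9/2-n}). \tag{13}
$$

Asymptotic expansions are unique. Applying eq. (13) to a circle, or to a sphere and a torus, shows that the $g_i^\infty$ do not depend on the sequence. Therefore $g_i\to g_i^\infty$ as $u\to\infty$, uniformly in $\lambda$.

### 2.4 Total Energy

For $h\le1$ let $S_w(h)$ be the right-hand side of eq. (10) without its two remainders. For $h>1$ set $S_w=0$, and define $Z_w=K_w-S_w$. Inserting $S_w$ in eq. (4) gives local terms with coefficients

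$$
\hat\gamma_i(w,\lambda)=-\frac1{2\sqrt\pi}\,\mathrm{f.p.}\!\int_0^1\frac{dh}{h^2}\,e^{-m^2h^2}\,\frac{\ell^{\,j}}{h^n}\,g_i(h/w,\lambda), \tag{14}
$$

where $j=1$ for $i=0$ and $j=3$ otherwise. Three contributions remain.

First consider $Z_w$ for $h\ge w$. It is $O(h^{3/2})$ for $h\le1$ and bounded for $h>1$, so dominated convergence applies in eq. (4). By Section 2.3 its pointwise limit is $nK_D$, minus the explicit terms of eq. (13) restricted to $h\le1$. This contribution therefore tends to $nE_D$ plus fixed multiples of $|\Sigma|$, $\int\kappa^2$ and $\int\kappa_G$.

Next consider $Z_w$ for $h\le w$. For a smooth function $F$ with Taylor coefficients $F_j$, a change of variables gives

$$
\mathrm{f.p.}\!\int_0^w\frac{dh}{h^2}\frac{w}{h^n}F\!\left(\frac hw\right)=\frac1{w^n}\left[\mathrm{f.p.}\!\int_0^1\frac{du}{u^{n+2}}F(u)+F_{n+1}\ln w\right]. \tag{15}
$$

The finite part on the right is bounded by the $C^{n+2}$ norm of $F$. Taking $F=e^{-m^2w^2u^2}\int_\Sigma\rho$, we see that this range contributes $O(w^{7/2-n}\ln(1/w))$, which tends to zero.

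Finally, the $c_i$ terms have the same local form as $S_w$, up to $O(w^{1/2})$. For the first two this follows from

$$
\int\sigma^j=w^{1-2j}\int_\Sigma dA\,(\lambda+\xi)^j\int ds\,V(s)^j\,(1+w^2s^2\kappa_G).
$$

The third is a combination of $\int\sigma^2$ and $a_2$, and $a_2$ is read off from the $u^4$ term of eq. (10). For $n=3$ these terms add $O(w^{-3})$ to $\hat\gamma_0$ and $O(w^{-1})$ to $\hat\gamma_{1,2}$. For $n=2$ they add $O(w^{-1})$ to $\hat\gamma_0$.

Let $\gamma_i(w,\lambda)$ denote $\hat\gamma_i$ with these additions and the fixed constants included. The $\gamma_i$ do not depend on $\Sigma$, and we have shown that

$$
E_w(\Sigma)=\int_\Sigma dA\left[\gamma_0+\xi\,\partial_\lambda\gamma_0+\gamma_1\kappa^2+\gamma_2\kappa_G\right]+nE_D(\Sigma)+o(1). \tag{16}
$$

In Appendix C we prove that the $o(1)$ term tends to zero together with all its shape derivatives.

Eq. (16) shows how to proceed. We take $\lambda(w)$ to be a zero of the surface tension $\gamma_0$, and set

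$$
\xi=\frac{P-\gamma_1\kappa^2-\gamma_2\kappa_G}{\partial_\lambda\gamma_0}. \tag{17}
$$

Eq. (16) then reduces to eq. (9). It remains to show that the zero exists and that this $\xi$ obeys eq. (8).

## 3. Walls in Three Space Dimensions

### 3.1 Surface Tension

For a flat wall with $w=1$ and $\nu=e_3$ we have $A_i=fT_i$ for $i=1,2$, where $T_i=e_3e_i^T-e_ie_3^T$. The field strength has components $\Omega_{3i}=f'T_i$ and $\Omega_{12}=f^2[T_1,T_2]$. Each of these three generators has a square of trace $-2$, so

$$
\operatorname{tr}\Omega_{ij}\Omega_{ij}=-4\left(2f'^2+f^4\right). \tag{18}
$$

The $u^4$ coefficient of $g_0$ is $(4\pi)^{-3/2}$ times $a_2$ per unit area. We use eq. (15) for the range $h\le w$ in eq. (14), and the boundedness of the $g_i$ for $h\ge w$. The result is

$$
\begin{gathered}
\gamma_0=\frac1{w^3}\left[\alpha(\lambda)\ln\frac1w+O(1)\right],\qquad \gamma_1,\gamma_2=O\!\left(\frac1w\ln\frac1w\right),\\
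\alpha(\lambda)=\frac1{16\pi^2}\int ds\left(\frac32\lambda^2V^2-\frac23f'^2-\frac13f^4\right).
\end{gathered}\tag{19}
$$

These estimates also hold after differentiation in $\lambda$. For $f=0$ the leading energy per component is $(32\pi^2)^{-1}\ln(1/w)\int\sigma^2$. This agrees with the coefficient obtained from the two-point diagram in Ref. [5].

### 3.2 Finite Walls and the Sphere

If $f\not\equiv0$, the function $\alpha$ has a simple zero at

$$
\lambda_*=\left[\frac{2\int(2f'^2+f^4)}{9\int V^2}\right]^{1/2}. \tag{20}
$$

The ratio $w^3\gamma_0/\ln(1/w)$ converges to $\alpha$ in $C^1$. Hence for small $w$ the tension has a zero $\lambda(w)=\lambda_*+O(1/\ln(1/w))$, where $\partial_\lambda\gamma_0$ is of exact order $w^{-3}\ln(1/w)$. Eq. (17) then gives $\xi=O(w^2)$, which obeys eq. (8). This proves the main result for $n=3$.

For the stress on a sphere the modulation is unnecessary, because $\int\kappa^2$ and $\int\kappa_G$ do not depend on the radius $a$. A uniform wall with $\lambda=\lambda(w)$ and $\xi=0$ already satisfies

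$$
-\frac{\partial E_w}{\partial a}\to-3\,\frac{\partial E_D}{\partial a}.
$$

For $m=0$ the limit is three times the conventional value $0.002817/a^2$ [1].

## 4. Walls in Two Space Dimensions

### 4.1 Surface Tension

Because the $g_i$ are even in $u$, eq. (15) produces no logarithm for $n=2$. In $\gamma_0$ we may drop the factor $e^{-m^2h^2}$ and extend the integral to infinity, at a cost of $O(\ln(1/w))$. In $\gamma_1$ the range $h\ge w$ gives the integral of $g_1(h/w)\,dh/h$. Therefore

$$
\gamma_0=\frac{\beta(\lambda)+O(w)}{w^2},\qquad \gamma_1=-\frac{g_1^\infty+o(1)}{2\sqrt\pi}\,\ln\frac1w . \tag{21}
$$

The first estimate also holds after differentiation in $\lambda$. Here $\beta$ is the first term of eq. (4), per unit length, for a flat wall with $w=1$ and $m=0$.

To find $\beta$ we Fourier transform along the wall. This gives the two operators $-\partial_z^2+(k\pm f)^2+\lambda V$. Let $\langle\cdot\rangle$ denote the average over one-dimensional Brownian bridges $b_s$ from $z$ to $z$ in time $t=h^2$, and put

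$$
X=\int_0^tV(b_s)\,ds,\qquad Y=\frac1{2t}\int_0^t\!\!\int_0^t\left[f(b_s)-f(b_{s'})\right]^2ds\,ds'.
$$

In the Feynman–Kac formula the $k$ integral is Gaussian and yields $(4\pi t)^{-1/2}e^{-Y}$. The heat trace per unit length is thus $(2\pi t)^{-1}\int dz\,\langle e^{-\lambda X-Y}-1\rangle$.

Since $\int dz\,\langle X\rangle=t\int V$ is a pure power of $t$, subtracting the term linear in $X$ implements the finite part. We obtain

$$
\beta(\lambda)=\frac1{8\pi^{3/2}}\int_0^\infty\frac{dt}{t^{5/2}}\int dz\left\langle1-e^{-\lambda X-Y}-\lambda X\right\rangle, \tag{22}
$$

$$
\beta'(\lambda)=-\frac1{8\pi^{3/2}}\int_0^\infty\frac{dt}{t^{5/2}}\int dz\left\langle X\left(1-e^{-\lambda X-Y}\right)\right\rangle. \tag{23}
$$

Both integrals converge for all $\lambda\ge0$, because $0\le X,Y\le Ct$ and $\int dz\,\langle Y\rangle\le C\min(t,t^2)$.

### 4.2 Finite Walls and the Circle

If $f\not\equiv0$, eq. (22) gives $\beta(0)>0$. By eq. (23), $\beta'$ is negative and decreasing. Hence $\beta$ has exactly one positive zero $\lambda_*$, and this zero is simple.

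By eq. (21), the tension has a zero $\lambda(w)=\lambda_*+O(w)$, where $\partial_\lambda\gamma_0$ is of exact order $w^{-2}$. Eq. (17) gives $\xi=O(w^2\ln(1/w))$, which obeys eq. (8). This proves the main result for $n=2$. In particular, the circle of Ref. [4] can be realized with finite energy and finite stress.

Here the modulation cannot be omitted. Each side of a Dirichlet curve contributes $h\int\kappa^2/(256\sqrt\pi)$ to the heat trace [14]. With two sides and two components, $g_1^\infty=1/(64\sqrt\pi)$. For $\xi=0$ we therefore have

$$
E_w(\Sigma)=\gamma_0|\Sigma|-\frac{1+o(1)}{128\pi}\,\ln\frac1w\int_\Sigma\kappa^2 . \tag{24}
$$

This is the logarithmic divergence known for the ideal ring [15]. Eq. (24) shows that its coefficient is the same for every $V$, $f$ and $\lambda$, so no uniform wall of the form (7) has finite energy for all curves.

## 5. Summary and Outlook

We have shown that the ideal Casimir energy and stress of any smooth closed Dirichlet boundary in two or three dimensions are limits of renormalized quantities for smooth backgrounds. The order of operations is the one required in Ref. [4]: the theory is renormalized first, and the boundary condition limit is taken afterwards. The numbers $\lambda,\tau_1,\tau_2$ in the bulk profile do the work of the surface counterterms. The freedom to choose $P$ corresponds to their arbitrary finite parts.

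Eq. (16) also extends the findings of Refs. [4,5] to all shapes. For $f=0$ the tension never vanishes, since then $\alpha>0$ and $\beta<0$. The energy diverges to $+\infty$ for $n=3$ and to $-\infty$ for $n=2$. Even in this case $\partial_\lambda\gamma_0$ has the size needed in eq. (17), and the choice $P=0$ leaves

$$
E_w=\gamma_0|\Sigma|+nE_D+o(1).
$$

Thus, already for a single real field without gauge couplings, there are walls for which the work done in every area-preserving deformation converges to its ideal value.

The result has definite limits. The cancellation requires fine tuning, so we do not claim that a generic material exhibits the ideal stress. As in Refs. [4,5], the backgrounds are external, and we have not included their classical energy or required them to solve field equations. In one space dimension there is no magnetic field, and our mechanism is not available. It would be interesting to find a symmetry that enforces the tuning, and to extend the construction to conducting boundaries.

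## Appendix A: Smoothness of Local Traces

In this Appendix we prove an estimate whose constants do not depend on the strength of the wall.

Let $W\ge0$ be a bounded function on $\mathbb R^n$, with $n\le3$, and put $\mathcal Dv=(\nabla v,W^{1/2}v,v)$. Let the parameters $p$ range over a box. Suppose $H_p\ge0$ is defined by the form $q_p(v)=\langle\mathcal Dv,C_p\mathcal Dv\rangle$, where $C_p(x)$ is a Hermitian matrix. Let $\chi_p(x)$ be supported in $|x|\le R$, with $R\ge1$. Assume that both are smooth in $p$ and that

$$
q_p(v)+\|v\|^2\ge c\|\mathcal Dv\|^2,\qquad |\partial_p^\alpha C_p|+|\partial_p^\alpha\chi_p|\le L_\alpha(R+|x|)^{2|\alpha|}. \tag{A.1}
$$

We claim that $\operatorname{Tr}\chi_pe^{-H_p}$ is smooth in $p$, with

$$
\left|\partial_p^\alpha\operatorname{Tr}\chi_pe^{-H_p}\right|\le C_\alpha e^R, \tag{A.2}
$$

where $C_\alpha$ depends on $c$ and the $L$'s, but not on $W$ or $R$.

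We use the exponential weights of Combes and Thomas [16], $e_s=\exp(s\sqrt{1+|x|^2})$. Let $B=(1-\Delta+W)^{-1/2}$. Define spaces $\mathcal X_s$ and $\mathcal Y_s$ by the norms $\|\mathcal De_sv\|$ and $\|Be_sv\|$, so that $\mathcal Y_s$ is dual to $\mathcal X_{-s}$.

On the contour $\Gamma$ formed by the rays $z=-1+te^{\pm i\pi/4}$, $t\ge0$, eq. (A.1) gives

$$
\left|q_p(v)-z\|v\|^2\right|\ge\frac c{\sqrt2}\|\mathcal Dv\|^2 .
$$

Conjugation by $e_s$ replaces $\nabla$ by $\nabla+O(s)$, and so changes the form by $O(s)\|\mathcal Dv\|^2$. By the Lax–Milgram theorem, $\mathcal R_p=(H_p-z)^{-1}$ is uniformly bounded from $\mathcal Y_s$ to $\mathcal X_s$ for $|s|\le s_0$. Here $s_0\le1/4$ depends only on $c$ and $L_0$.

Any loss of exponential weight absorbs the polynomial growth in eq. (A.1). Thus for $s'<s$ the map $H_p:\mathcal X_s\to\mathcal Y_{s'}$ is smooth in $p$ in operator norm. By the resolvent identity, so is $\mathcal R_p:\mathcal Y_s\to\mathcal X_{s'}$. The derivatives of both are bounded by powers of $R$, uniformly on $\Gamma$.

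Since $W\ge0$, and the kernel of $(1-\Delta)^{-1}$ is square integrable for $n\le3$, every multiplication operator $g$ satisfies

$$
\|BgB\|_{\rm HS}\le\|(1-\Delta)^{-1/2}g(1-\Delta)^{-1/2}\|_{\rm HS}\le C\|g\|_{L^2}.
$$

Hence the inclusion $\iota:\mathcal X_{s_0/2}\to\mathcal Y_0$ is Hilbert–Schmidt. So is each $\partial_p^\alpha\chi_p:\mathcal X_{-s_0}\to\mathcal Y_{s_0}$, with norm at most $e^{R/2}$ times a polynomial in $R$.

Cauchy's formula now gives, with the appropriate orientation,

$$
\operatorname{Tr}\chi_pe^{-H_p}=\frac1{2\pi i}\int_\Gamma dz\,e^{-z}\operatorname{Tr}\left(\chi_p\mathcal R_p\,\iota\,\mathcal R_p\right).
$$

By cyclicity we may evaluate the last trace along the chain

$$
\mathcal Y_{s_0}\to\mathcal X_{s_0/2}\to\mathcal Y_0\to\mathcal X_{-s_0}\to\mathcal Y_{s_0}.
$$

Two of the four factors are Hilbert–Schmidt, and all are smooth in $p$. Differentiating the product proves eq. (A.2).

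We will combine this bound with the Landau–Kolmogorov inequality for functions on a box,

$$
\|F\|_{C^j}\le C\,\|F\|_{C^0}^{1-j/k}\,\|F\|_{C^k}^{j/k}. \tag{A.3}
$$

## Appendix B: The Curvature Expansion

In this Appendix we prove eq. (10). Both sides are bounded when $h$ stays away from zero, so we may assume that $h$ is small.

Let $\chi$ be a smooth radial function of unit integral, supported in the unit ball. Define

$$
T(x_0)=\operatorname{Tr}\left[\chi\!\left(\frac{x-x_0}h\right)e^{-h^2H}\right]-n(4\pi)^{-n/2},
$$

so that $K(h)=h^{-n}\int d^nx_0\,T(x_0)$. Near $\Sigma$ we write $x_0=y+z\nu(y)$. Then $d^nx_0=J(z)\,dz\,dA$, with $J=1+\kappa z+\kappa_Gz^2$.

**The local model.** Choose coordinates with $y=0$ and $\nu(y)=e_n$. Let $\theta$ be a smooth radial cutoff, equal to one for $|x|\le R_0$ and to zero for $|x|\ge2R_0$. Put $D=x_n+\theta\,(d-x_n)$. For small $R_0$, chosen uniformly in $y$, we have $|\nabla D-e_n|\le1/2$.

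Write $\xi=\eta\,\omega$ with $\eta=w^{7/4}$. Extend $\omega$ along the normals and multiply it by $\theta$. By eq. (8) it then has bounded derivatives of all orders.

In eq. (7) we now replace $d$ by $D$ and $\nu$ by $\nabla D$. By eq. (5), this changes $T(ze_n)$ by $O(h^N)$ for $|z|\le R_0/2$. Points farther than $R_0/2$ from $\Sigma$ contribute $O(h^N)$ to $K_w$, and the same holds for the range $|z|>R_0/2$ in the model.

Next we measure lengths in units of $\ell$. Put $\varepsilon=\ell$, $\delta=w/\ell$, $r=h/\ell$ and $z=\ell\zeta$. The background becomes

$$
\sigma=\frac{\lambda+\eta\,\omega(\varepsilon x)}{\delta^2}\,V\!\left(\frac{D_\varepsilon}\delta\right),\qquad A_i=\frac1\delta\,f\!\left(\frac{D_\varepsilon}\delta\right)M_i(\varepsilon x), \tag{B.1}
$$

where $D_\varepsilon(x)=D(\varepsilon x)/\varepsilon$ and $M_i=\nabla D\,e_i^T-e_i(\nabla D)^T$. Let $T(\zeta)$ be the local trace of this background at the point $\zeta e_n$ and scale $r$. Then

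$$
K_w(h)=\frac\ell{h^n}\int_\Sigma G\,dA+O(h^N),\qquad G=\int_{-\infty}^\infty d\zeta\,J(\varepsilon\zeta)\,T(\zeta). \tag{B.2}
$$

From now on we treat $\varepsilon\in[-1,1]$, $\lambda$ and a small $\eta$ as independent parameters. The function $D_\varepsilon$ is smooth at $\varepsilon=0$, where it equals $x_n$.

**Uniform smoothness.** There are two cases.

For $h\ge w$ we have $r=1$ and $0<\delta\le1$. We pass to the coordinates $\bar x=(x_1,\dots,x_{n-1},D_\varepsilon(x))$ and absorb the square root of the Jacobian into the wavefunction. The singular factors $\delta^{-2}V(\bar x_n/\delta)$ and $\delta^{-1}f(\bar x_n/\delta)$ no longer depend on the parameters. They are bounded by multiples of $W$ and $W^{1/2}$ if we choose $W=\delta^{-2}\,1_{|\bar x_n|\le\delta}$.

All other coefficients are smooth in the parameters and depend on position only through $\varepsilon\bar x$, with bounded derivatives. The proof of eq. (11), applied along the $\bar x_n$ direction, gives the lower bound in eq. (A.1). Thus Appendix A applies with $R=C(1+|\zeta|)$, uniformly in $\delta$.

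For $h\le w$ we have $\delta=1$ and $r=u$. We shift to $\zeta e_n$ and rescale by $r$. The potential and gauge field become $r^2\sigma(\zeta e_n+rx)$ and $rA_i(\zeta e_n+rx)$. Appendix A applies with $W=0$, the same $R$, and $r\in[-1,1]$ as an additional parameter. The reflection $x\to-x$ shows that $T$ is even in $r$.

In both cases each parameter derivative of $T(\zeta)$ is $O(e^{C|\zeta|})$. On the other hand, the distance from $\zeta e_n$ to the support of the background (B.1) is at least $|\zeta|/3-1$. Eq. (5) therefore gives $T=O(e^{-c\zeta^2})$. By eq. (A.3), all derivatives of $T$ have Gaussian decay as well.

It follows that $G$ is smooth in $(\varepsilon,\eta,\lambda)$, with bounds uniform in $\delta$ and $y$. In the second case it is jointly smooth in $r$.

**The coefficients.** We have $D_{-\varepsilon}(x)=-D_\varepsilon(-x)$. Since $V$ is even and $f$ is odd, reversing $\varepsilon$ in eq. (B.1) is equivalent to the reflection $x\to-x$. This reflection also reverses $\zeta$, and $J(\varepsilon\zeta)$ is invariant under the combined change. Hence $G$ is even in $\varepsilon$, and Taylor's theorem gives

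$$
G(\varepsilon,\eta)=G(0,0)+\eta\,\partial_\eta G(0,0)+\varepsilon^2G_2+O(\varepsilon^4+|\eta|\varepsilon^2+\eta^2). \tag{B.3}
$$

At the physical values $\varepsilon=\ell$ and $\eta=w^{7/4}$ the error is $O(\ell^{7/2})$. In the second case the same holds for its $r$-derivatives.

At $\varepsilon=0$ the wall is flat and has height $\lambda+\eta\,\omega(y)$. The first two terms of eq. (B.3) are therefore $g_0+\xi\,\partial_\lambda g_0$.

To identify $G_2$ we differentiate the formula of Appendix A twice at $\varepsilon=\eta=0$. The first $\varepsilon$-derivatives of $C_p$ and $\chi_p$ are linear in $\partial^2d(y)$. The second derivatives are quadratic in $\partial^2d(y)$ or linear in $\partial^3d(y)$. Thus $G_2$ is a quadratic form in $\partial^2d(y)$ plus a linear form in $\partial^3d(y)$, with coefficients that depend only on $u$ and $\lambda$.

Now $\partial^2d(y)$ is the second fundamental form. Differentiating $|\nabla d|^2=1$ twice expresses every third derivative with a normal index as a quadratic in this form. Moreover, $G$ does not depend on the choice of tangent frame, so we may average over $O(n-1)$. The purely tangential third derivatives are odd and drop out. The only invariant quadratic forms that remain are $\kappa^2$ and $\kappa_G$, so

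$$
G_2=g_1\kappa^2+g_2\kappa_G .
$$

The stated bounds on $g_1$ and $g_2$ follow by evaluating $G_2$ on a circle, or on patches of a sphere and a cylinder. This completes the proof of eq. (10).

## Appendix C: Convergence of the Stress

Let $\Sigma_a$ be a smooth family of embeddings, with $a$ in a short closed interval. We assume that $\xi$ obeys eq. (8) together with its $a$-derivatives, as the choice (17) does. All the preceding bounds are uniform in $a$.

We first show that

$$
|\partial_a^kK_w(h)|\le C_k(1+h^{-n})\qquad\text{for all }h>0, \tag{C.1}
$$

uniformly in $w$. Choose diffeomorphisms $\Psi_a$ of $\mathbb R^n$, smooth in $a$ and equal to the identity outside a ball $\mathcal B$ that contains the walls. We take them to carry a neighborhood of one reference surface to that of $\Sigma_a$, preserving the signed distance.

Decompose $K_w$ into local traces as in Appendix B, now with the weights $\chi((\Psi_a^{-1}x-x_0)/h)$ and the corresponding free terms subtracted. Pull back by $\Psi_a$, shift to $x_0$ and rescale by $h$. The weight becomes the fixed function $\chi$, and the profiles $V$ and $f$ become independent of $a$.

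Appendix A applies with $R=1$ and with $W$ the rescaled form of $h^2(w^{-2}1_{|d|\le w}+1_{\mathcal B})$. The term $1_{\mathcal B}$ controls the gradient of the Jacobian. The required lower bound follows from eq. (11) and the Poincaré inequality

$$
\int_{\mathcal B}|v|^2\le C\left(\int|\nabla v|^2+\int_\Sigma|v|^2\right).
$$

Hence all $a$-derivatives of the subtracted local traces are uniformly bounded. By eqs. (5) and (A.3), they decay as Gaussians in $\operatorname{dist}(x_0,\mathcal B)/h$. Integrating over $x_0$ gives eq. (C.1).

The exponent in eq. (C.1) does not depend on $k$, which allows us to interpolate with arbitrarily small loss.

For $w\le h\le1$ we have $Z_w=O(h^{3/2})$ and $\partial_a^kZ_w=O(h^{-n})$. Eq. (A.3) improves the latter to $O(h^{5/4})$. For $h>1$ the derivatives are bounded. The contribution of $Z_w$ from $h\ge w$ therefore has $a$-derivatives of all orders bounded uniformly in $w$. It converges for each $a$, so by the Arzelà–Ascoli theorem it converges with all derivatives.

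The rest of the $o(1)$ term in eq. (16) comes from $h\le w$ and from the counterterms. We showed in Section 2.4 that it is $O(w^{1/4})$. To bound its derivatives, put

$$
\tilde K=K_w-(4\pi h^2)^{-n/2}\left(a_1h^2+a_2h^4\right).
$$

For $h\le w$, eqs. (3) and (10) give $\tilde K=O(w^{-5}h^{6-n})$. The $a$-derivatives of $a_1$ and $a_2$ are $O(w^{-1})$ and $O(w^{-3})$, so eq. (C.1) gives $\partial_a^k\tilde K=O(h^{-n})$. Eq. (A.3) then yields $\partial_a^k\tilde K=O(w^{-5}h^{5-n})$, which is integrable against $dh/h^2$.

The $a_1$ and $a_2$ terms, the local terms and the counterterms also have $a$-derivatives that are $O(w^{-5})$. Thus this part of the remainder is $O(w^{1/4})$, while each of its derivatives is $O(w^{-5})$. A final application of eq. (A.3), with $k$ large, shows that every derivative tends to zero.
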